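\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}

\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Lemma}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Mutation Equivalence of Quivers with Four Vertices\\ and the Markov Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A cluster algebra depends on its quiver only up to mutation. For three vertices, mutation equivalence is decided by the descent for the Markov equation. For four vertices no algorithm has been known. We prove that mutation equivalence of quivers with four vertices is decidable, in time polynomial in the number of arrows. We also determine when the Markov equation for four vertices has solutions in infinitely many mutation classes, and we show that the cluster modular group of every quiver with four vertices is finitely generated.
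\end{abstract}

\section{Introduction}\label{Sintro}

The cluster algebra which Fomin and Zelevinsky \cite{FZ} attach to a quiver depends only on its mutation class. A basic problem is therefore to decide whether two given quivers are mutation equivalent \cite[Problem 2.6.12]{FWZ}. For three vertices it is solved by the work of Assem, Blais, Br\"ustle and Samson \cite{ABBS} and of Beineke, Br\"ustle and Hille \cite{BBH}: one mutates as long as the number of arrows drops, and compares the results.

Already for four vertices the problem has remained open, see \cite{Fo,FN1}. Here descent alone cannot be the answer. Fomin and Neville \cite{FN1} found arbitrarily long cycles of mutations which are not composed of short ones. Recently Armstrong-Williams, Hirst, Jackson and Lee \cite{AHJL} proved that one can decide whether a quiver with four vertices is equivalent to an acyclic one. In this paper we decide mutation equivalence for all quivers with four vertices (Theorem \ref{Tmain1}), and we extend the reduction theory of \cite{BBH} to them (Theorem \ref{Tmain2}).

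Our quivers have no loops and no oriented $2$-cycles. We write $n_{ij}$ for the number of arrows $i\to j$ minus the number of arrows $j\to i$, and call the numbers $|n_{ij}|$ the {\sl weights}. The mutation $\mu_k$ adds an arrow $i\to j$ for each path $i\to k\to j$, reverses the arrows at $k$ and cancels $2$-cycles. Two quivers are {\sl mutation equivalent} if a sequence of mutations turns the first into a quiver isomorphic to the second.

The {\sl Markov constant} of a quiver $T$ with three vertices and weights $x,y,z$ is
$$
C(T):=x^2+y^2+z^2\mp xyz,
$$
with the minus sign precisely when $T$ is an oriented cycle. It is invariant under mutations \cite{BBH}. To a quiver $Q$ with four vertices we attach two numbers. The first is the absolute value of the Pfaffian,
$$
P(Q):=|n_{12}n_{34}-n_{13}n_{24}+n_{14}n_{23}|,
$$
a well known mutation invariant. For the second, consider the cycles $Z$ of length three or four in the underlying simple graph, and let $w(Z)$ be the product of the weights along $Z$. We call $Z$ {\sl oriented} if all its edges point the same way round, and a {\sl bypass} if all but one do. We put
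$$
K(Q):=\sum_{i<j}n_{ij}^2-\sum_{Z\ \rm oriented}w(Z)+\sum_{Z\ \rm bypass}w(Z),
$$
where bypasses of length four are counted only if $Q$ is acyclic. For three vertices the same formula gives $C$. We shall see that a mutation can change $K$ only at quivers whose weights are at most $P(Q)^2$.

Finally, for $r,s,t\geq 0$ let $D(r,s,t)$ be the quiver
$$
\xymatrix@=3.2pc{1 \ar[r]^{2} & 2 \ar[d]^{r} \ar[dl]_(.3){s}\\ 4 \ar[u]^{s} & 3 \ar[l]^{t} \ar[ul]^(.3){r}}
$$
It has $P=2t$ and $K=t^2+4$, whatever $r$ and $s$ are. These quivers take over the role of the triples $(2,x,x)$ in \cite{BBH}.

\begin{Thm}\label{Tmain1}
There is an effectively computable constant $c$ with the following property. Let $N\geq 2$, and let $Q$ and $Q'$ be quivers with four vertices and weights at most $N$. Then the following are equivalent.\\
(1) $Q$ and $Q'$ are mutation equivalent.\\
(2) $Q$ can be mutated to a quiver isomorphic to $Q'$ through quivers with weights at most $N^c$.\\
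(3) $Q$ can be mutated to a quiver isomorphic to $Q'$ in at most $N^c$ steps.\\
In particular, mutation equivalence of quivers with four vertices is decidable in time polynomial in $N$.
\end{Thm}

\begin{Thm}\label{Tmain2}
There is an effectively computable constant $c$ such that the following holds for all integers $P\geq 0$ and $K$.\\
(1) A quiver $Q$ with four vertices, $P(Q)=P$ and $K(Q)=K$ is mutation equivalent to a quiver with weights at most $(2+P+|K|)^c$, or to some $D(r,s,t)$ with $P=2t$ and $K=t^2+4$.\\
(2) These quivers $Q$ lie in finitely many mutation classes if and only if $4K\neq P^2+16$.
\end{Thm}

\begin{Cor}\label{Cmain}
Let $Q$ be a quiver with four vertices.\\
(1) The cluster modular group of $Q$ is finitely generated.\\
(2) Given a quiver $T$ with three vertices, one can decide whether $T$ is a full subquiver of some quiver mutation equivalent to $Q$.
\end{Cor}

The main tool is the Markov constant itself. For a vertex $k$ of $Q$ we put
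$$
C_k(Q):=C(Q\setminus k)\qquad\mbox{and}\qquad H(Q):=\max_k C_k(Q),
$$
and we call these numbers the {\sl value} of $k$ and the {\sl height} of $Q$. A mutation changes the value of the mutated vertex only. We show that above a threshold which is polynomial in $P$ and $K$, every peak of the height along a sequence of mutations can be removed by the square and pentagon relations.

The general scheme is that of Whitehead's peak reduction for free groups \cite{W}. The number $K$ is a version of the Markov invariant of Fomin and Neville \cite{FN2}, which is defined for quivers with a cyclic ordering and is preserved by their proper mutations. They also identified the vortices (an oriented triangle together with a sink or source adjacent to all its vertices) as an obstruction to properness. Theorem \ref{Tmain2} (2) extends the result of \cite{BBH} that the number of orbits is finite for $C\neq4$. A finiteness theorem of the same kind, for orbits of the braid group on unipotent $4\times4$ matrices, is due to Fan and Whang \cite{FW}. Our proofs do not use these results. They are confined to quivers, and we treat neither skew-symmetrizable matrices nor five or more vertices. We have not tried to make $c$ small.

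In Section \ref{SMarkov} we describe how $K$ and the values behave under one mutation. The next two sections compare the mutations at two vertices, joined by several arrows in Section \ref{Smultiple} and by a single arrow in Section \ref{Spentagon}. Section \ref{Sdescent} contains the descent and the removal of peaks. The results stated above are deduced in Section \ref{Sproofs}.

\section{The Pfaffian and the Markov equation}\label{SMarkov}

From now on $Q$ has four vertices. The numbers $P$, $K$ and $C_k$ do not change when all arrows are reversed. Since $C$ is a mutation invariant, we have
$$
C_k(\mu_lQ)=C_k(Q)\qquad\mbox{for } l\neq k .
$$
An isolated vertex counts as a sink.

Let $k$ be neither a sink nor a source. After reversing all arrows if necessary, the arrows leaving $k$ all end in one vertex. We can then number the vertices so that $k=1$ and
$$
n_{12}=m,\quad n_{23}=p,\quad n_{24}=q,\quad n_{31}=r,\quad n_{41}=s,\quad n_{34}=t,
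$$
where $m\geq1$, $r,s,t\geq0$ and $(r,s)\neq(0,0)$. The integers $p,q$ may have either sign. We call $(m;p,q;r,s;t)$ a {\sl normal form} of $Q$ at $k$, and put
$$
p':=mr-p,\qquad q':=ms-q,\qquad \pi:=mt+qr-ps .
$$
Then $|\pi|=P(Q)$. Reversing the arrows of $\mu_1Q$ and interchanging $3$ and $4$, we see that $\mu_1Q$ has the normal form
\begin{equation}\label{Esym}
(m;q',p';s,r;t).
\end{equation}
The normal form is {\sl irregular} if $t>0$ and at least one of the conditions
$$
q>0\ \mbox{ and }\ (p<0\mbox{ or }p=s=0),\qquad\qquad
p'>0\ \mbox{ and }\ (q'<0\mbox{ or }q'=r=0)
$$
holds. Otherwise it is {\sl regular}. Passing to (\ref{Esym}) interchanges the two conditions, so it preserves regularity.

\begin{Lemma}\label{Lformulas}
Let $Q$ be in regular normal form. Put $F(x,y):=x^2+txy+y^2$, $C_i:=C_i(Q)$, $C_1':=C_1(\mu_1Q)$ and $K:=K(Q)$.\\
a) We have $K(\mu_1Q)=K$ and
\begin{gather*}
C_1=F(p,q)+t^2,\qquad C_1'=F(p',q')+t^2,\qquad C_2=F(r,s)+t^2,\\
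C_3=m^2+s^2-qq',\qquad C_4=m^2+r^2-pp',
\end{gather*}
\begin{equation}\label{EK}
K=m^2+C_2-pp'-qq'-tpq' .
\end{equation}
b) We have
\begin{align}
C_1+C_1'&=(m^2-2)C_2-2m^2+2t^2+2K-mt\pi,\label{Esum}\\
C_1C_1'&=(C_2+m^2-t^2-K)^2+Km^2t^2+mt\pi(C_2-m^2-t^2-K)+m^2\pi^2.\label{Eprod}
\end{align}
c) Let $m=2$ and $\delta=(\delta_1,\delta_2):=(p-r,q-s)$. Then
$$
F(\delta)=t^2-t\pi+K-4\qquad\mbox{and}\qquad \delta_1s-\delta_2r=2t-\pi .
$$
If $\delta\neq0$ and $F(\delta)\leq0$, then $r+s\leq|2t-\pi|$. If $\delta=0$, then $Q=D(r,s,t)$, and both $\mu_1Q$ and $\mu_2Q$ arise from $Q$ by interchanging $1$ and $2$.
\end{Lemma}

\begin{proof}
a) The triangles $123$, $124$ and $134$ contribute the cubic terms $-mpr$, $-mqs$ and $rst$. The triangle $234$ contributes $pqt$ unless $t>0$ and $p<0<q$, which is excluded. This gives the values, that of $C_1'$ by (\ref{Esym}).

We claim that the cycles of length four contribute $-mpts$ to $K$. We consider them in turn, assuming each time that all four edges are present. The cycle $1234$ is oriented if $p>0$. If $p<0$ it is a bypass; then $q\leq0$ by regularity, so $Q$ is acyclic and the bypass is counted. In both cases it contributes $-mpts$. The cycle $1243$ is never oriented. If it is a bypass and $Q$ is acyclic, then $q>0$, $s=0$ and $p\leq0$, which is excluded. The cycle $1324$ is never oriented either. If it is a bypass, then $pq<0$, so that one of the triangles $123$, $124$ is oriented. This proves the claim, and (\ref{EK}) follows. The right hand side of (\ref{EK}) is unchanged on passing to (\ref{Esym}).

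b) The polar form $\beta(\xi,\eta):=F(\xi+\eta)-F(\xi)-F(\eta)$ satisfies
\begin{equation}\label{Epolar}
\beta(\xi,\eta)^2-4F(\xi)F(\eta)=(t^2-4)\det(\xi,\eta)^2 .
\end{equation}
Let $\xi=(p,q)$, $\xi'=(p',q')$, $\Delta=ps-qr=mt-\pi$ and $G=C_2+m^2-K$. Then $\det(\xi,\xi')=m\Delta$, and (\ref{EK}) says that $\beta(\xi,\xi')=2G-mt\Delta$. As $\xi+\xi'=m(r,s)$, we get
$$
F(\xi)+F(\xi')=m^2F(r,s)-2G+mt\Delta,\qquad F(\xi)F(\xi')=G^2-Gmt\Delta+m^2\Delta^2 .
$$
Now insert $C_1=F(\xi)+t^2$ and $C_1'=F(\xi')+t^2$.

c) Here $(p',q')=(r,s)-\delta$, so $C_1+C_1'-2C_2=2F(\delta)$. The first formula follows from (\ref{Esum}), and the second from the definition of $\pi$. If $\delta\neq0$ and $F(\delta)\leq0$, then $\delta_1\delta_2<0$, whence $|\delta_1|s+|\delta_2|r=|2t-\pi|$. The last assertion is immediate.
\end{proof}

\begin{Lemma}\label{Lregular}
Let $k$ be neither a sink nor a source of $Q$, and let $P=P(Q)$.\\
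a) Either $Q$ has a regular normal form at $k$, or all weights of $Q$ and of $\mu_kQ$ are at most $P^2$.\\
b) Suppose $k$ has exactly two neighbours, and the fourth vertex is not a sink or source adjacent to both of them. Then each of the two neighbours is the vertex $2$ of a regular normal form at $k$.
\end{Lemma}

\begin{proof}
Suppose first that $k$ has three neighbours, so $r,s>0$, and that the normal form is irregular. By (\ref{Esym}) we may assume $t>0$ and $p<0<q$. Then $P=mt+qr+|p|s$ with all six factors positive. So the weights of $Q$ are less than $P$, and those of $\mu_kQ$ are less than $P^2$.

Now let $k$ have two neighbours. Reversing all arrows interchanges their roles, so either can be made the vertex $2$. A normal form with $s=0$ is irregular precisely when $t,q,p'>0$; then $4$ is a sink adjacent to $2$ and $3$. A normal form with $r=0$ is irregular precisely when $t,q>0$ and $p<0$; then $3$ is a source adjacent to $2$ and $4$. This proves b).

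In the remaining case the two normal forms are $(m;p,q;r,0;t)$ and $(r;-t,p;0,m;q)$ with $q,t>0$. The first is irregular only if $p'>0$, and the second only if $p>0$. If both are irregular, then $p$ and $p'$ lie between $0$ and $mr$. Since $P=mt+qr$, all weights are at most $P^2$.
\end{proof}

\begin{Cor}\label{CK}
If $K(\mu_kQ)\neq K(Q)$, then all weights of $Q$ and $\mu_kQ$ are at most $P(Q)^2$. Hence on the whole mutation class of $Q$ we have $|K|\leq\max\{|K(Q)|,\,11P(Q)^8\}$.
\end{Cor}

\begin{proof}
A mutation at a sink or source preserves the weights, the oriented cycles and the bypasses, hence $K$. For the other mutations we use Lemmas \ref{Lformulas} a) and \ref{Lregular} a). Finally, $K$ has at most eleven non-zero terms, each of degree at most four in the weights.
\end{proof}

Until the end of Section \ref{Sdescent} we fix a mutation class and a number $L\geq2$ such that $P\leq L$ and $|K|\leq L$ on this class. All quivers are taken from it, up to reversing all arrows. We call a quantity {\sl bounded} if its absolute value is at most $L^c$, where $c$ is an absolute constant. We call it {\sl large} if it exceeds $L^c$ for an absolute constant $c$ chosen as big as the argument requires. All these constants can be computed from the proofs. A quiver is bounded if its weights are.

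\begin{Lemma}\label{Lbounded}
a) We have $H(Q)\geq0$, and the weights of $Q$ are at most $(L+H(Q))^c$ for an absolute constant $c$.\\
b) If $Q$ is acyclic, or has a sink or source with at least two neighbours, then $Q$ is bounded.\\
c) The value of a sink or source is bounded, and so is the value of each of its neighbours.\\
d) Let $H(Q)$ be large, and let $k$ be neither a sink nor a source. Then $Q$ has a regular normal form at $k$. If $k$ has only two neighbours, either of them can be taken as the vertex $2$.
\end{Lemma}

\begin{proof}
If five of the weights are at most $W$, where $W\geq1$, then the sixth weight $z$ satisfies
\begin{equation}\label{Esixth}
z^2-3W^3z-3W^4\leq K(Q)\leq L .
\end{equation}

a) The three triangles through one vertex cannot all be oriented. So at most two of the four triangles are oriented, and $H(Q)\geq0$. All pairs of vertices, with at most one exception, lie in a triangle which is not oriented, and so have weight at most $\sqrt{H(Q)}$. Now apply (\ref{Esixth}).

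b), c) If $Q$ is acyclic, then $\sum n_{ij}^2\leq K(Q)\leq L$. Otherwise let $k$ be a sink or source. Then $Q\setminus k$ is an oriented triangle, and the three terms of the Pfaffian have the same sign. Thus
$$
P=\sum_{i\neq k}|n_{ki}|\,w_i ,
$$
where $w_i\geq1$ is the weight opposite to $i$ in this triangle. So all $|n_{ki}|$ are at most $L$, and $w_i\leq L$ for each neighbour $i$ of $k$. In particular $C_i(Q)$ is bounded for such $i$. If $k$ has at least two neighbours, $Q$ is bounded by (\ref{Esixth}). If not, $C_k(Q)=K(Q)-\sum_in_{ki}^2$ is bounded.

d) This follows from b) and Lemma \ref{Lregular}.
\end{proof}

\section{Multiple arrows}\label{Smultiple}

Suppose that a mutation has just raised the value of a vertex $k$ to a large maximum. We show that a further mutation at a vertex joined to $k$ by several arrows must increase the height.

\begin{Lemma}\label{Lmultiple}
Let $k,l$ be vertices of $Q$ with $|n_{kl}|\geq2$, and let $M:=C_k(Q)$. Assume
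$$
H(Q)\leq M,\qquad H(\mu_lQ)\leq M,\qquad C_k(\mu_kQ)<M .
$$
Then $M$ is bounded.
\end{Lemma}

\begin{proof}
Suppose that $M$ is large. By Lemma \ref{Lbounded} c) and d), $Q$ has a regular normal form at $l=1$ in which $k=2$ or $r,s\geq1$. The five numbers $C_1,C_1',C_2,C_3,C_4$ are at most $M$. In each case below we find a contradiction or a bound for $M$.

Let $k=2$, so that $m\geq2$ and $C_2=M$. From (\ref{Esum}) we get
$$
(m^2-4)M\leq 2m^2-2K-2t^2+mt\pi\leq 2m^2+2L+m^2L^2/8 .
$$
This bounds $M$ if $m\geq3$. If $m=2$, then $2F(\delta)=C_1+C_1'-2C_2\leq0$, so $t$ is bounded by Lemma \ref{Lformulas} c). For $\delta\neq0$ the same lemma bounds $r$ and $s$, hence $M=C_2$. For $\delta=0$ it gives $C_2(\mu_2Q)=C_1=C_2$, contrary to our assumption.

Now let $k\in\{3,4\}$ and $r,s\geq1$. We shall not use the assumption on $\mu_kQ$ again. So by (\ref{Esym}) we may assume $k=4$. Then $s\geq2$ and $M=m^2+r^2-pp'$. Equation (\ref{EK}) gives
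\begin{equation}\label{Epos}
q'(q+tp)=M+s^2+t^2+rst-K>0 .
\end{equation}
We claim that $q'>0$. Otherwise $q'<0$ and $q>0$. If $t>0$, regularity gives $p'\leq0$, hence $p>0$. So $q+tp>0$ in any case, contradicting (\ref{Epos}).

If $pp'<0$, then the larger of $p,p'$ is $\bar p=mr+e$, where $-e\leq-1$ is the smaller one. Therefore
\begin{equation}\label{Epbar}
\bar p^{\,2}=\bar pe+\bar pmr\geq \bar pe+m^2r^2+1\geq \bar pe+m^2+r^2=M .
\end{equation}
We distinguish three cases.

(i) $p<0$. Then $p'=\bar p$, and $C_1'\geq p'^2+q'^2>M$, a contradiction.

(ii) $p'<0$. Then $p=\bar p$. If $q\geq0$, then $(q,t)\neq(0,0)$ by (\ref{Epos}), and $C_1\geq p^2+q^2+t^2>M$. So $q<0$. Then $q'>ms$ and $mt=ps-qr+\pi\geq ps-L$. Using (\ref{EK}) and (\ref{Epbar}) we obtain
$$
ps(ps-L)\leq tpq'\leq C_2+C_3+C_4+L\leq 3p^2+L\leq\tfrac34(ps)^2+L .
$$
Hence $ps$ is bounded, and so is $M\leq p^2$.

(iii) $p,p'\geq0$. Then $C_2\leq M\leq m^2+r^2$, so $m\geq2$ and $t<m$. If $q\geq0$, then
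$$
C_1+C_1'\geq p^2+p'^2+q^2+q'^2\geq m^2r^2-2pp'+\tfrac12m^2s^2\geq 4r^2-2pp'+2m^2>2M,
$$
a contradiction. So $q<0$ and $q'>2m$. From $m^2+r^2\geq C_1'>p'^2+4m^2$ we get $p'<r$ and $r>\sqrt3\,m$. Then $p=mr-p'>mr/2$, and
$$
\sqrt3\,m^2<mr<ps\leq ps-qr=mt-\pi<m^2+L .
$$
This bounds $m$, then $r$, and then $M$.
\end{proof}

\section{Pentagons}\label{Spentagon}

Let $Q_0$ have a single arrow $z_0\to z_1$, and call the other two vertices $i$ and $j$. Given $Q_h$ with its arrow $z_h\to z_{h+1}$, we mutate at $z_h$, rename this vertex $z_{h+2}$, and call the result $Q_{h+1}$. This sequence has period five \cite{FZ}, so we read $h$ modulo $5$. The values $C_i$ and $C_j$ are the same in all $Q_h$. We write $\gamma_h$ for the value of $z_h$, which is the same in $Q_{h-1}$ and $Q_h$, and we put $\rho:=\max\{C_i,C_j\}$.

\begin{Lemma}\label{Lpentagon}
At least one of the following holds.\\
a) The quivers $Q_h$ are bounded.\\
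b) Whenever $\gamma_{h-1}\geq\rho$ and $\gamma_{h+1}\geq\rho$, we have $\gamma_h>\min\{\gamma_{h-1},\gamma_{h+1}\}$.\\
c) The quivers $Q_h$ are mutation equivalent to some $D(r,s,t)$, and $K(Q_h)=t^2+4$. They all have the same height. Every sequence of mutations from one of them to a quiver of smaller height passes through a quiver of larger height.
\end{Lemma}

\begin{proof}
If one $Q_h$ is bounded, then all are. We assume that a) fails.

{\sl Step 1: parameters.} Let $x_h:=n_{z_{h+1},i}$, $y_h:=n_{z_{h+1},j}$ and $w_h:=n_{ij}$, all taken in $Q_h$. In $Q_h$ we then have $n_{i,z_h}=x_{h+1}$ and $n_{j,z_h}=y_{h+1}$. With $[x]_+=\max\{x,0\}$ the mutation rule reads
$$
x_{h-1}+x_{h+1}=[x_h]_+,\quad y_{h-1}+y_{h+1}=[y_h]_+,\quad w_h-w_{h-1}=[x_h]_+[-y_h]_+-[-x_h]_+[y_h]_+ .
$$
Starting from a suitable index, every solution of the first recurrence has the form
$$
-a,\ -e,\ a,\ a+e,\ e\qquad (a,e\geq0),
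$$
because the cyclically consecutive pairs of these sequences cover the plane. If $a=0$ or $e=0$, the starting index can be moved by one. The same applies to $(y_h)$.

Interchanging $i$ and $j$ and shifting $h$ if necessary, we may assume that $(x_h)$ starts at $1$ and $(y_h)$ starts at $1$, $2$ or $3$. If $(y_h)$ starts at $1$, then $Q_1$ is acyclic. If it starts at $2$, we may assume that all four parameters are positive, since otherwise we can pass to one of the other two cases. Then $z_1$ is a source of $Q_1$ with three neighbours. Both possibilities are excluded by Lemma \ref{Lbounded} b). So there are integers $a,e,b,f\geq0$ and $u,v$ with
$$
\begin{array}{c|ccccc}
h&0&1&2&3&4\\ \hline
x_h&e&-a&-e&a&a+e\\
y_h&f&b+f&b&-f&-b\\
w_h&u&eb-v&-v&af-v&u
\end{array}
$$
and $u+v=ab+af+eb$. The number $\pi:=w_h-x_hy_{h+1}+x_{h+1}y_h$ does not depend on $h$, and $|\pi|=P$. Thus
\begin{equation}\label{Euv}
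u=eb+ef+af+\pi,\qquad v=ab-ef-\pi .
\end{equation}
Put
$$
A:=a^2+ae+e^2,\qquad B:=b^2+bf+f^2,\qquad R:=\max\{A,B\},\qquad S:=A+B .
$$
Then $C_j=1+A$ and $C_i=1+B$, so $\rho=R+1$. By (\ref{Euv}), $R$ is large.

Since $Q_2$ is not acyclic, $v>0$. Computing $K:=K(Q_2)$ from its definition, we find $K=1+A+B+v^2-v(af+eb+ab)$, that is
\begin{equation}\label{EKpent}
uv=1+A+B-K .
\end{equation}
In particular $u>0$. From (\ref{Euv}) we get $(u-\pi)^2+(u-\pi)(v+\pi)+(v+\pi)^2=AB$. Together with (\ref{EKpent}) this yields
\begin{equation}\label{Enorm}
(u-v)^2-\pi(u-v)+\pi^2=(A-3)(B-3)+3(K-4).
\end{equation}
The value $\gamma_h$ is the Markov constant of the triangle $z_{h+1},i,j$ of $Q_h$. If $x_hy_h\leq0$, it equals $x_h^2+y_h^2+w_{h-1}w_h$. Hence
\begin{gather*}
\gamma_0=e^2+f^2+u^2+efu,\\
\gamma_1=a^2+(b+f)^2+u(eb-v),\qquad \gamma_4=b^2+(a+e)^2+u(af-v),\\
\gamma_2=e^2+b^2+v^2-ebv,\qquad \gamma_3=a^2+f^2+v^2-afv .
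\end{gather*}
There is a symmetry which interchanges $(a,e)$ with $(b,f)$ and $\gamma_h$ with $\gamma_{-h}$, and fixes $u,v,\pi$. It comes from reversing all arrows and interchanging $i$ and $j$.

The left hand side of (\ref{Enorm}) is non-negative and $R$ is large. So $A,B\geq3$.

{\sl Step 2: the case $\min\{A,B\}=3$.} By symmetry let $A=3$, that is $a=e=1$. Then $u-v=3f+2\pi$ is bounded by (\ref{Enorm}). So $f$ and $g:=2f+\pi$ are bounded, and $b$ is large. We have $u=b+g$ and $v=b+f-g$. This gives $\gamma_4=4+g^2$ and
\begin{align*}
\gamma_0-\rho&=g(2b+f+g),&\gamma_1-\rho&=g(b-f+g),\\
\gamma_2-\rho&=-g(b+2f-g),&\gamma_3-\rho&=-g(2b+f-g).
\end{align*}
If $g\neq0$, only two consecutive $\gamma_h$ are at least $\rho$, and b) holds trivially.

Let $g=0$. With the vertices $i,z_2,z_3,j$ numbered $1,2,3,4$, the quiver $E:=Q_2$ is given by
$$
n_{12}=n_{23}=n_{13}=1,\qquad n_{24}=f,\qquad n_{34}=b,\qquad n_{41}=b+f .
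$$
Both $\mu_1E$ and $\mu_3E$ are isomorphic to the opposite of $E$, and $\mu_2E\cong D(b,1,f)$. In $\mu_2E$ the double arrow joins $1$ and $3$, and mutation at either of these vertices gives an isomorphic quiver. All these isomorphisms can be chosen to respect the vertex $j$. So as long as we do not mutate at $j$, we meet only $E$, $\mu_2E$ and their opposites. They all have height $\rho=1+b^2+bf+f^2$ and $K=f^2+4$.

After a mutation of $E$ or $\mu_2E$ at $j$, the other three vertices form a triangle with one weight equal to $1$ and one weight at least $b^2-2$. The new value of $j$ is therefore at least $\frac34(b^2-2)^2>\rho$. As the opposite of $D(r,s,t)$ is isomorphic to $D(s,r,t)$, we obtain c).

{\sl Step 3: estimates for $A,B\geq4$.} Now $(A-3)(B-3)\geq S-7$. Since $S$ is large, (\ref{Enorm}) and (\ref{EKpent}) give
$$
(u-v)^2\geq0.99\,(A-3)(B-3)\geq0.98\,S,\qquad 0.99\,S\leq uv\leq1.01\,S .
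$$
It follows that $\max\{u,v\}^2\geq2.5\,S$ and $\min\{u,v\}^2\leq0.4\,S$. We claim that
\begin{equation}\label{Emin}
\min\{u,v\}^2\leq R/2 .
\end{equation}
This is clear if $S\leq\frac54R$. Otherwise both $A$ and $B$ are large, so $\max\{u,v\}\geq|u-v|\geq3\sqrt R$, and (\ref{Emin}) follows from $uv\leq2.02\,R$.

{\sl Step 4: the case $A,B\geq4$ and $u<v$.} By symmetry let $R=B$. By (\ref{Euv}) and (\ref{Emin}),
$$
e(b+f)+af\leq u+L<\sqrt B\leq b+f .
$$
So $e=0$. Then $a\geq2$ and $f\leq(u+L)/2\leq0.4\sqrt B$. Using (\ref{EKpent}) we find
$$
\gamma_0=f^2+u^2,\qquad \gamma_1=K-1+bf,\qquad \gamma_4=K-1-bf-f^2+uaf\leq L+u(u+L).
$$
All three are less than $B$. So only $\gamma_2$ and $\gamma_3$ can be at least $\rho$, and b) holds trivially.

{\sl Step 5: the case $A,B\geq4$ and $v<u$.} Suppose first that $a=0$. Then $e\geq2$, and $0<v=-ef-\pi$ shows that $v$ and $ef$ are bounded. If $f\geq1$, then $e$ and $f$ are bounded, and
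$$
b^2\leq uv+L\leq\big(e(b+f)+L\big)v+L
$$
bounds $b$. This is impossible since $R$ is large. So $f=0$ and $u=eb-v$. Then $\gamma_2=\gamma_4=K-1$ and $\gamma_3=v^2$ are less than $\rho$, and b) holds trivially. The case $b=0$ is symmetric.

Now let $a,b\geq1$. We claim that $\gamma_2\leq R$. If $e=0$, then $u-v=a(f-b)+2\pi$ is large, so $f>b$. Hence $\gamma_2=b^2+v^2\leq R/3+R/2$. If $e\geq1$, we use that positive integers $X\geq Y\geq Z$ satisfy
$$
X^2+Y^2+Z^2-XYZ\leq X^2,
$$
except when $X=Y$ and $Z=1$, where the left hand side is $X^2+1$. Since $b^2\leq R$, $e^2<R$ and $v^2<R$, the claim follows. By symmetry, $\gamma_3\leq R$ as well.

So b) has to be checked only for $h=0$. By the Cauchy--Schwarz inequality,
$$
(a+b+f)^2\leq\tfrac73\big(a^2+\tfrac34(b+f)^2\big)\leq\tfrac73S<u^2 .
$$
Hence $ua(b+f)>a^2(b+f)+a(b+f)^2\geq a^2+(b+f)^2$. Since $eb-v=u-a(b+f)$, we conclude that
$$
\gamma_1=u^2+a^2+(b+f)^2-ua(b+f)<u^2\leq\gamma_0 . \qedhere
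$$
\end{proof}

\section{Descent and removal of peaks}\label{Sdescent}

We first show that, outside the classes of the quivers $D(r,s,t)$, a large maximal value can always be lowered. This is needed only for Theorem \ref{Tmain2}.

\begin{Lemma}\label{Ldescent}
Let $M:=C_k(Q)=H(Q)$ be large, and assume $C_k(\mu_kQ)\geq M$. Then $Q$ is mutation equivalent to some $D(r,s,t)$, and $K(Q)=t^2+4$.
\end{Lemma}

\begin{proof}
Suppose that $k$ is joined to some vertex by a single arrow. For the corresponding pentagon, statements a) and b) of Lemma \ref{Lpentagon} are false. So c) holds, and we are done.

Otherwise, by Lemma \ref{Lbounded} c) and d), there is a regular normal form at $k=1$ with $m\geq2$ and $r,s\neq1$. If $C_2\leq4$, then $\{r,s\}=\{0,2\}$, and we may pass to the other normal form, which has $m=2$. So two cases remain.

{\sl The case $m=2$.} Let $\eta=(r,s)$. The inequalities $C_2\leq C_1\leq C_1'$ say that $F(\eta)\leq F(\eta+\delta)\leq F(\eta-\delta)$, that is $-F(\delta)\leq\beta(\eta,\delta)\leq0$. In particular $F(\delta)\geq0$ and $M\leq F(\eta)+F(\delta)+t^2$. By (\ref{Epolar}) and Lemma \ref{Lformulas} c),
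$$
4F(\eta)F(\delta)+(t^2-4)(2t-\pi)^2\leq F(\delta)^2=(t^2-t\pi+K-4)^2 .
$$
Comparing the coefficients of $t^4$ we see that $t$ is bounded, and so is $F(\delta)$. If $F(\delta)>0$, the same inequality bounds $F(\eta)$. If $F(\delta)=0$ and $\delta\neq0$, then Lemma \ref{Lformulas} c) bounds $F(\eta)$. As $M$ is large, we must have $\delta=0$ and $Q=D(r,s,t)$.

{\sl The case $m\geq3$ and $C_2\geq5$.} We derive a contradiction. Put $X:=C_2$ and $Y:=m^2$. Then $t^2\leq X\leq M$. Moreover
\begin{equation}\label{EY}
Y\leq 2M+X+L .
\end{equation}
Indeed, if $pp'\leq0$ or $qq'\leq0$, then $Y\leq\max\{C_3,C_4\}\leq M$. Otherwise $p,p',q,q'>0$. Then (\ref{EK}) gives $pp'+qq'\leq X+Y+L$, whence $C_3+C_4\geq Y-X-L$.

Put $\sigma:=C_1+C_1'$ and $\Pi:=C_1C_1'=M(\sigma-M)$. Since $\sigma\geq2M$, formula (\ref{Esum}) shows that $XY$ is large. It also gives
$$
\sigma\geq XY-2X-2Y-2L-L\sqrt{XY}\geq XY/3,
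$$
because $X\geq5$ and $Y\geq9$. So $\Pi\geq M\sigma/2\geq MXY/6$. On the other hand, by (\ref{Eprod}),
$$
\Pi\leq(X+Y+L)^2+LXY+L\sqrt{XY}\,(X+Y+L)+L^2Y .
$$
Since $X,Y\leq4M$, the right hand side exceeds $(X+Y)^2$ by at most a constant times $L^2\sqrt M\,XY$. As $M$ is large, we obtain
\begin{equation}\label{EPi}
\Pi\leq1.01\,(X+Y)^2 .
\end{equation}
Let $Z=\max\{X,Y\}$. If $X,Y\geq100$, then $\Pi\geq MXY/6\geq\frac{100}{24}Z^2$, contradicting (\ref{EPi}). Otherwise $Z$ is large and $X+Y\leq1.01\,Z$. We then have $\sigma\geq2.9\,Z$, and $0.49\,Z\leq M\leq\sigma/2$ by (\ref{EY}). Hence
$$
\Pi\geq0.49\,Z\,(\sigma-0.49\,Z)>1.18\,Z^2,
$$
which again contradicts (\ref{EPi}).
\end{proof}

We now pass to the exchange graph of the cluster algebra without coefficients. Its vertices are the seeds, taken up to relabelling. The vertices of the quiver of a seed $\Sigma$ are its four cluster variables, so these have values, and $\Sigma$ has a height. If two cluster variables are joined by no arrow or by one arrow, then alternating mutations at them run round a square or a pentagon in the exchange graph \cite{FZ}.

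\begin{Thm}\label{Tpeak}
There is an absolute constant $c$ with the following property. Let $\Sigma$ and $\Sigma'$ be seeds, and let $M_1\geq\max\{L^c,H(\Sigma)\}$. Then there is a path in the exchange graph which starts at $\Sigma$, consists of seeds of height at most $M_1$, and ends at a seed obtained from $\Sigma'$ by a sequence of mutations at vertices of value greater than $M_1$. In particular, if $H(\Sigma')\leq M_1$, the path ends at $\Sigma'$.
\end{Thm}

\begin{proof}
Take any path $\Sigma=\Sigma_0,\Sigma_1,\dots,\Sigma_n=\Sigma'$. Let $M$ be the greatest height on it, and assume $M>M_1$. Let $\nu$ be the greatest number of vertices of value $M$ in one $\Sigma_h$, and call a seed {\sl critical} if it has $\nu$ such vertices. We shall change the path so that all heights remain at most $M$, no seed has more than $\nu$ vertices of value $M$, and fewer terms are critical. The theorem then follows by induction on $M$, on $\nu$ and on the number of critical terms.

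Let $\Sigma_h$ be the first critical term. Then $h\geq1$, and $\Sigma_h$ arises from $\Sigma_{h-1}$ by exchanging a variable $k'$ of value less than $M$ for a variable $k$ of value $M$. If $h=n$, we delete $\Sigma_n$. If the next mutation is at $k$, then $\Sigma_{h+1}=\Sigma_{h-1}$, and we delete $\Sigma_h$ and $\Sigma_{h+1}$. Otherwise the next mutation exchanges some $l\neq k$ for $l'$. By Lemma \ref{Lmultiple} we have $|n_{kl}|\leq1$ in $\Sigma_h$.

If $n_{kl}=0$, we replace $\Sigma_h$ by the fourth seed of the square. Its values are those of $\Sigma_{h+1}$, with the value of $k$ replaced by that of $k'$. So it has fewer than $\nu$ vertices of value $M$.

If $|n_{kl}|=1$, the variables of the pentagon are, in cyclic order, $k',l,k,l',k''$. Statement a) of Lemma \ref{Lpentagon} fails since $M$ is large. Statement c) fails since the path from $\Sigma_h$ back to $\Sigma_0$ lowers the height without exceeding $M$. So b) holds. Now $k$ has value $M\geq\rho$, and $l'$ has value at most $M$. By b), the value of $k''$ is less than $M$. We replace $\Sigma_h$ by the two seeds of the pentagon which contain $k',k''$ and $k'',l'$. The first arises from $\Sigma_{h-1}$ by exchanging $l$ for $k''$. The second arises from $\Sigma_{h+1}$ by exchanging $k$ for $k''$. So both have height at most $M$ and fewer than $\nu$ vertices of value $M$.
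\end{proof}

\section{Proof of the Main Theorems}\label{Sproofs}

By Corollary \ref{CK}, for the mutation class of a quiver $Q$ we may take
$$
L=2+|K(Q)|+11P(Q)^8 .
$$

\begin{proof}[Proof of Theorem \ref{Tmain1}]
Each of (2) and (3) implies (1). Assume (1), and choose seeds $\Sigma,\Sigma'$ with quivers $Q,Q'$ in one exchange graph. The numbers $L$, $H(Q)$ and $H(Q')$ are at most fixed powers of $N$. By Theorem \ref{Tpeak}, $\Sigma$ and $\Sigma'$ are joined by a path whose heights are at most a fixed power of $N$. By Lemma \ref{Lbounded} a), the weights along this path are at most $W=N^{c_1}$, with an absolute constant $c_1$. This is (2).

There are only $(2W+1)^6$ labelled quivers with weights at most $W$. A shortest path through them visits none twice, which gives (3). A breadth first search among them, starting at $Q$, decides (1) in time polynomial in $N$. It also produces a sequence of mutations if there is one.
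\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain2}]
(1) As long as the height is large, we choose a vertex of maximal value and mutate there, provided this lowers its value. These mutations preserve $K$ by Corollary \ref{CK}. Each of them lowers the height or the number of vertices at which it is attained, so the process stops. If it stops at a bounded height, the quiver is bounded by Lemma \ref{Lbounded} a). Otherwise Lemma \ref{Ldescent} applies.

(2) If $4K\neq P^2+16$, the second alternative in (1) cannot occur, so there are only finitely many classes. If $4K=P^2+16$, then $P=2t$ and $K=t^2+4$ for an integer $t\geq0$. Consider the quivers $D(r,r,t)$ with $r\geq2$. They share the same $L$, and their heights are $(t+2)r^2+t^2$. A mutation at $1$ or $2$ gives an isomorphic quiver. A mutation at $3$ or $4$ gives the mutated vertex a value of at least $(r^2-2)^2$, so for large $r$ it raises the height. By Theorem \ref{Tpeak}, for large $r$ the quiver $D(r,r,t)$ is not equivalent to any quiver of smaller height. So these quivers lie in infinitely many classes.
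\end{proof}

\begin{proof}[Proof of Corollary \ref{Cmain}]
(1) The cluster modular group $G$ consists of the automorphisms of the cluster algebra which map a seed to a seed and preserve the quiver. It acts on the exchange graph with finite stabilizers, and two seeds lie in one orbit precisely when their quivers are isomorphic. For $M_1=\max\{L^c,H(Q)\}$, the seeds of height at most $M_1$ span a non-empty, locally finite, $G$-invariant subgraph. It is connected by Theorem \ref{Tpeak}. It has finitely many orbits of vertices by Lemma \ref{Lbounded} a). A group with such an action is finitely generated.

(2) Let $M_1=\max\{L^c,H(Q),C(T)\}$. By Lemma \ref{Lbounded} a) we can list the finitely many quivers which are reached from $Q$ without exceeding the height $M_1$. Suppose that $T\cong Q'\setminus k$ for some $Q'$ in the class of $Q$. Then $k$ has value at most $M_1$. By Theorem \ref{Tpeak}, mutations of $Q'$ at vertices other than $k$ lead to a quiver in the list. So some quiver in the list has a full subquiver mutation equivalent to $T$. This condition is clearly also sufficient. It can be tested by Theorem \ref{Tmain1}, after adding an isolated vertex.
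\end{proof}

\end{document}
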